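# Néel Order in Dilute Ising Antiferromagnets in a Field, Down to the Percolation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The site-diluted Ising antiferromagnet in a uniform field is studied rigorously on the hypercubic and body-centered lattices. For $d\ge3$, Néel order is shown to survive a weak field at every concentration above the magnetic percolation threshold. The temperature range obtained exceeds half the Néel temperature and approaches all of it near the threshold. The vacancy percolation threshold is therefore not an equilibrium ordering boundary at low fields. For $d=2$, any dilution combined with any nonzero field destroys the order.

## 1. Introduction

A dilute anisotropic antiferromagnet in a field is the standard laboratory realization of the random-field Ising model (RFIM) [2]. Two concentrations organize the experiments on $\mathrm{Fe}_x\mathrm{Zn}_{1-x}\mathrm F_2$ reviewed by Belanger [1]. They are the magnetic percolation threshold $x_p\approx0.245$ and the vacancy percolation threshold $x_e=1-x_p$. Below $x_e$, samples break into domains on field cooling. The explanation offered in [1] is that walls can then run through vacancies, so that the Imry–Ma argument [3] no longer applies. Related work treats $x_e$ as a stability threshold for long-range order [4]. Here the equilibrium side of this question is settled at low fields.

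Table 1 lists the closest rigorous results. The earlier ones do not reach the concentrations used in experiments. There the exchange disorder is strong, and the random field cannot be reversed without changing the exchange. Dilution also destroys the reflection positivity used in [9].

| System, $d\ge3$ | Range of proved order | Source |
|---|---|---|
| RFIM, weak fields, uniform exchange | low $T$; later all $T<T_c$ | [5,6]; [7] |
| Pure antiferromagnet, weak field | low $T$; later all $T<T_N$ | [8]; [9] |
| General systems obeying a Peierls condition | low $T$, weak disorder | [10] |
| Dilute antiferromagnet, weak field | every $x>x_p$, up to $T_*(x)>T_N(x)/2$ | Theorem 1 |

*Table 1. Rigorous results on order in a field.*

The proof borrows Dobrushin's translation of a contour interior [8] and Ding and Zhuang's idea of transforming the disorder along with the spins [6]. It also uses the chaining of [11] and coarse graining in the manner of [12,13]. The new step is an entropy inequality that exchanges the neighborhood of a domain wall between the magnet in a field and a zero-field copy. It is related in spirit to disagreement percolation [14], and it requires no smallness of the disorder.

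## 2. The Model and the Results

Sites are points of $\mathbb Z^d$. Neighbors differ by $\pm e_1,\dots,\pm e_d$. For the body-centered lattice, written in a primitive basis, they may also differ by $\pm(1,1,1)$. The coordination number is $z$, and $e=e_1$.

Distances are in the maximum norm. We write $\Lambda_r=[-r,r]^d$, and $\partial\Lambda_r$ for the sites at distance $r$ from the origin. A set is $*$-connected if it is connected by steps of length one.

The occupation variables $\eta_i\in\{0,1\}$ are independent with mean $x$, and $\mathbb E$ denotes the disorder average. The Hamiltonian is
$$\mathcal H=J\sum_{\langle ij\rangle}\eta_i\eta_j\sigma_i\sigma_j-H\sum_i\eta_i\sigma_i,\qquad J>0 .$$
Vacant sites carry decoupled spins. Put $\epsilon_i=(-1)^{i_1+\dots+i_d}$, $s_i=\epsilon_i\sigma_i$, $K=J/T$ and $h=H/T$. The Boltzmann weight is $e^W$, with
$$W=K\sum_{\langle ij\rangle}\eta_i\eta_js_is_j+V,\qquad V=h\sum_i\epsilon_i\eta_is_i+\sum_{\{i,j\}}k_{i-j}\eta_i\eta_js_is_j .\tag1$$
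The symmetric couplings $k_n$, of finite range $r_0$, vanish for $\mathcal H$. They are included to describe a change of temperature or further-neighbor exchange. The size of $V$ is $\gamma=|h|+\sum_n|k_n|$. Translating by $e$ and reversing every $s_i$ leaves $W$ unchanged.

For $\mathcal H$, the boundary conditions $s\equiv\pm1$ give the maximal and minimal Gibbs states $\langle\cdot\rangle^\pm$. By the symmetry just noted, the staggered magnetization per site of the $+$ state is
$$M_s(x,T,H)=\tfrac12\,\mathbb E\,\eta_0\big(\langle s_0\rangle^+-\langle s_0\rangle^-\big).$$
The Néel temperature $T_N(x)$ is the supremum of temperatures with $M_s(x,T,0)>0$.

Let $p_c(x)$ be the critical bond probability of site–bond percolation with site density $x$. It satisfies $p_c(x)\le x_p/x$ and tends to 1 as $x\downarrow x_p$ [15]. Define
$$T_*(x)=J/\operatorname{artanh}p_c(x).$$
In particular, $T<T_*(x)$ whenever $x\tanh(J/T)>x_p$.

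**Theorem 1.** *Let $d\ge3$ and $x>x_p$.*

*(a) If $T<T_*(x)$ and $M_s(x,\cdot,0)$ is continuous at $T$, then $M_s$ is positive and jointly continuous in all three variables at $(x,T,0)$.*

*(b) Fix $T_1<T_*(x)$. For all but finitely many $T\in(0,T_1]$, and hence for all sufficiently low $T>0$, $M_s$ is positive in a neighborhood of $(x,T,0)$.*

*(c) Near the points in (a) and (b), there are almost surely at least two Gibbs states even after adding sufficiently weak finite-range exchange of either sign.*

**Theorem 2.** *On the square lattice, for $0<x<1$, $T>0$ and $H\ne0$, the Gibbs state is almost surely unique.*

## 3. Random-Exchange Behavior above the Percolation Threshold

In this section $V=0$ and $d\ge3$. Constants $C,c$ depend only on $d$ unless a subscript says otherwise.

We use standard properties of the random-cluster representation [16]. Let $\phi_D^\xi$ be the random-cluster measure on the bonds between occupied sites of $D$, with boundary wiring $\xi$. The free measure is $\phi^0_D$. These measures increase with the wiring. Given all other bonds, a bond is open with probability between $\tanh K$ and $1-e^{-2K}$. Spins are recovered by giving clusters independent fair signs, except that clusters attached to a $+$ boundary are positive.

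Let $\theta$ and $m$ be the averaged probabilities that the origin lies in an infinite cluster, for the free and wired infinite-volume measures respectively. Then $m=M_s(x,T,0)$, and
$$m(K')\le\theta(K)\le m(K)\qquad(K'<K).\tag2$$
To see this, note that the averaged pressure is convex in the bond log-odds and independent of the boundary condition. Where it is differentiable, the two measures have equal bond densities. Being ordered, they then coincide. Such a point exists between $K'$ and $K$, which gives (2).

Vacating a site amounts to conditioning its bonds to be closed. The averaged free measure therefore has finite energy. It is also translation invariant, so it has at most one infinite cluster [17].

### A finite-size criterion

Let $G_\ell$ be the event that $\Lambda_\ell$ is joined to $\partial\Lambda_{6\ell}$, and that all open paths from $\Lambda_{2\ell}$ to $\partial\Lambda_{4\ell}$ are joined to each other inside $\Lambda_{6\ell}$. The Grimmett–Marstrand theory [18] gives, for site–bond percolation,
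$$P_{x,p}(G_\ell)\to1\quad(\ell\to\infty),\qquad x>x_p,\ p>p_c(x).\tag3$$
That theory is written out for site and for bond percolation on hypercubic lattices. It rests on independence and on translation and reflection symmetry (see the remark in [19]). We quote it, without reproving it, for mixed percolation and the body-centered lattice. Its only role is to verify the hypothesis (I) below and its analog near $p=1$.

Let $q$ be the constant of Lemma 1 and put $q_0=q^{25^d}$. We assume one of the following at some scale $\ell$:

- **(I)** $P_{x,p}(G_\ell^c)<q_0$ for some $p\le\tanh K$.
- **(II)** $\mathbb E\max_\xi\phi^\xi_{\Lambda_{12\ell}}(G_\ell^c)<q_0$.

By (3), condition (I) holds whenever $T<T_*(x)$.

Call the cell $\ell v+[0,\ell)^d$ *good* if the translate of $G_\ell$ by $\ell v$ occurs, and *bad* otherwise. The crossing paths of $*$-adjacent good cells belong to one cluster. Any set $Y$ of cells contains $|Y|/25^d$ cells whose translates of $\Lambda_{12\ell}$ are disjoint. Hence, for the percolation process in (I) or the random-cluster process in (II), the averaged law satisfies
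$$P(\text{all cells of }Y\text{ are bad})\le q^{|Y|}.\tag4$$

Put $\alpha=d/(d-1)$. For cells, "connected" means connected through faces.

**Lemma 1.** *There is $q=q(d)>0$ with the following property. Suppose (4) holds in a cube $Q$ of cells, and let $0<\delta<1$. There is $k=k(d,\delta)$ such that, except with probability $2\exp[-c(\delta|Q|)^{1/\alpha}]$:*

- *there is a connected set $\mathcal G$ of more than $|Q|/2$ good cells;*
- *the components of $Q\setminus\mathcal G$ with more than $k$ cells contain at most $\delta|Q|$ cells in total.*

*Proof.* Let $X$ run over the $*$-components of bad cells. Let $\hat X$ be the union of $X$ and those components of $Q\setminus X$ having at most $|Q|/2$ cells. The isoperimetric inequality in a cube gives $|\hat X|\le C_*|X|^\alpha$. Put $Y_j=\sum_{|X|\ge j}|X|^\alpha$.

At most $a^n$ $*$-connected sets of $n$ cells contain a given cell, where $a=a(d)$. For $g\ge0$, expanding $\prod_X[1+(e^{g(|X|)}-1)]$ and using (4) gives
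$$E\exp\sum_Xg(|X|)\le\exp\Big[|Q|\sum_n(aq)^n(e^{g(n)}-1)\Big].$$
Take $g(n)=y^{-1/d}\min(n^\alpha,y)\mathbf 1_{n\ge j}$. Then $g(n)\le n$, so $e^{g(n)}-1\le y^{-1/d}n^23^n$. Also $Y_j\ge y$ implies $\sum_Xg(|X|)\ge y^{1/\alpha}$. Markov's inequality yields
$$P(Y_j\ge y)\le e^{-y^{1/\alpha}/2}\quad\text{if}\quad\sum_{n\ge j}n^2(3aq)^n\le\frac y{2|Q|}.$$
Choose $q$ so that this applies with $j=1$ and $y=|Q|/2C_*$. Then choose $j$ so that it applies with $y=\delta|Q|/C_*$.

Outside these two events, more than half of the cells lie in no $\hat X$. They all belong to one good component $\mathcal G$. Otherwise a $*$-connected bad set would separate two of them [20], and one would lie in some $\hat X$.

Let $F$ be a component of $Q\setminus\mathcal G$. Its cells adjacent to $\mathcal G$ are bad and $*$-connected [20], so $F\subset\hat X$ for some $X$. If $|F|>k:=C_*j^\alpha$, then $|X|\ge j$. Such components therefore contain at most $C_*Y_j\le\delta|Q|$ cells. ∎

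### The cost of a domain

From now on, fix $\delta>0$ with $m-\theta\le\delta\le m/10$. Tile the lattice by *small cubes* of even side $R$, and by *blocks* $B_v=Lv+[0,L)^d$, where $L$ is a multiple of $R$. We take first $R$ and then $L$ sufficiently large.

Let $D$ be one block or a cube of $3^d$ blocks. Let $F_D$ be the increasing event that a single cluster in $D$ contains at least $(m-2\delta)L^d$ sites of each block of $D$.

**Lemma 2.** *There is $c_1=c_1(d,\ell)>0$ such that, with $\kappa=c_1\delta^{1/\alpha}$,*
$$\mathbb E\,\phi_D^0(F_D^c)\le e^{-2\kappa L^{d-1}}.$$

The exponent $1/\alpha<1$ is essential, because $\kappa$ must later absorb errors of order $\delta$.

*Proof.* Let $\omega$ have law $\phi_D^0$, and let $\omega^0$ consist of independent free configurations in the small cubes. Sample the bonds in a fixed order from common uniform variables, so that $\omega^0\subset\omega$. In case (I), the same variables give a percolation configuration $\zeta\subset\omega$ whose bonds inside small cubes also belong to $\omega^0$. In case (II), set $\zeta=\omega$.

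Apply Lemma 1 to $\zeta$, with $\delta/(4\cdot3^d)$ in place of $\delta$, using the cells whose translates of $\Lambda_{12\ell}$ lie in $D$. The set $\mathcal G$ carries a single $\zeta$-cluster $\mathcal K$. Put $k'=(k+2)\ell$.

For $r>k'+10\ell$, let $A_i$ be the following event for $\omega^0$:

- $i+\Lambda_r$ lies in the small cube of $i$;
- $i$ is joined to $i+\partial\Lambda_r$;
- every open path from $i+\Lambda_{k'}$ to $i+\partial\Lambda_r$ is joined to $i$ inside $i+\Lambda_r$.

By uniqueness of the infinite cluster, the last two conditions have infinite-volume free probability tending to $\theta$ as $r\to\infty$. Choose $r$ and then $R$ so that the mean density of the events $A_i$ exceeds $\theta-\delta/4$. By Hoeffding's inequality over small cubes, each block contains at least $(\theta-\delta/2)L^d$ such sites, except with probability $Ce^{-c_{R,\delta}L^d}$.

Discard the sites in components of $Q\setminus\mathcal G$ with more than $k$ cells. Discard also those within distance $r+14\ell$ of the boundary of $D$. At most $\delta L^d/2$ sites are lost. Let $i$ be a remaining site for which $A_i$ occurs.

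In case (I), $\mathcal K$ meets $i+\Lambda_{k'}$ and leaves $i+\Lambda_r$. So $A_i$ joins $i$ to $\mathcal K$.

In case (II), the path from $i$ reaches a cell within distance one of a cell $v\in\mathcal G$. It then continues out of $\ell v+\Lambda_{4\ell}$. Goodness of $v$ joins it to $\mathcal K$.

Thus the $\omega$-cluster of $\mathcal K$ has at least $(\theta-\delta)L^d\ge(m-2\delta)L^d$ sites in each block. ∎

### Labels of blocks

The *surface* of a small cube consists of its sites at distance one from its complement. Let $\pi$ be the zero-field spin measure with all surface spins fixed to $+1$. It is a product over small cubes. Put $w_i=\pi(s_i)$. Since finite-volume magnetizations decrease to their limit, we may take $R$ so large that the mean of $\eta_iw_i$ over a small cube is less than $m+\delta/2$.

Call a block $B$ *typical* if
$$\sum_{i\in B}\eta_iw_i\le(m+\delta)L^d\quad\text{and}\quad\phi^0_B(F_B)\ge\tfrac12 .$$
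This depends only on $\eta$ in $B$. It fails with probability at most $3e^{-2\kappa L^{d-1}}$. Call $B$ *positive* if $\sum_B\eta_is_i\ge(m-7\delta)L^d$, and *negative* if the same holds for $-s$.

Work in a finite cube $\Lambda$ made of blocks, with $s=+1$ outside. Blocks outside $\Lambda$ are called *frozen*. Let $D_v$ be the cube of $3^d$ blocks centered on $B_v$.

If all blocks of $D_v$ are frozen, give $v$ the label $+$. Otherwise $v$ has label $0$ unless $\phi^0_{D_v}(F_{D_v}^c)\le e^{-\kappa L^{d-1}}$ and one of the following holds:

- Every block of $D_v$ is either frozen, or typical and positive. Then $v$ has label $+$.
- Every block of $D_v$ is unfrozen, typical and negative. Then $v$ has label $-$.

Opposite labels are never $*$-adjacent. Write $\mu^0_\eta$ for the zero-field Gibbs measure in $\Lambda$.

**Lemma 3.** *(i) A typical block in $\Lambda$ is positive with $\mu_\eta^0$-probability at least $1/5$. The same holds for a translate in $\Lambda$ that carries the translated environment.*

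*(ii) For every finite set $\Gamma$,*
$$\mathbb E\,\mu^0_\eta(\text{all labels on }\Gamma\text{ are }0)\le\exp\big[-\kappa L^{d-1}|\Gamma|/(2\cdot3^d)\big].$$

*Proof.* Call an occupied site *anchored* if its cluster meets the surface of its small cube. Given any bonds outside a block, the number of anchored sites in it is dominated by a sum of independent wired-cube variables with mean $\sum\eta_iw_i$. Unanchored clusters have at most $R^d$ sites and independent fair signs. So in a typical unfrozen block, except with probability $3e^{-c_{R,\delta}L^d}$,
$$\#\{\text{anchored sites}\}\le(m+2\delta)L^d,\qquad\Big|\sum_{\text{unanchored}}\eta_is_i\Big|\le\delta L^d.\tag5$$

Suppose (5) holds and one cluster has at least $(m-2\delta)L^d$ sites in the block. These sites are anchored. The block then has the sign of this cluster, because
$$2(m-2\delta)-(m+2\delta)-\delta=m-7\delta.$$
Given the bonds and the unanchored signs, that sign is $+$ with probability at least $1/2$. This proves (i).

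For (ii), regard bonds between occupied frozen sites as open. A cluster meeting a frozen block is positive. Hence label $0$ at $v$ requires a failure of one of the conditions on $\eta$ in $D_v$, or of $F_{D_v}$, or of (5) in an unfrozen block of $D_v$.

Take the maximum probability of such a failure over all bonds and unanchored signs outside $D_v$. This maximum depends only on $\eta$ in $D_v$. By Lemma 2 and Markov's inequality, its mean is at most $Ce^{-\kappa L^{d-1}}\le e^{-\kappa L^{d-1}/2}$. Finally, $\Gamma$ contains at least $|\Gamma|/3^d$ points with disjoint $D_v$. ∎

## 4. Absence of Order for $d=2$

Aizenman and Wehr [21] proved uniqueness for the $d=2$ RFIM, and their method was recently adapted to the diluted hard-core model [22]. To prove Theorem 2, we use dangling spins as independent random fields. A change of measure, as in [23], replaces the usual central limit theorem. By spin reversal we may assume $h>0$.

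Put $u_i=\langle s_i\rangle^+-\langle s_i\rangle^-\ge0$. Call $v\in4\mathbb Z^2$ a *tip* if $v+e$ is occupied and the other three neighbors of $v$ are vacant. Let $X_n$ be the sum of $u_{v+e}$ over the tips in $\Lambda_n$. By the ergodic theorem, $X_n/n^2$ converges in probability to a constant $a\ge0$.

Let $\Phi=\ln Z^+-\ln Z^-$ in a box larger than $\Lambda_{n+2}$. Cutting the bonds that leave $\Lambda_n$ shows that any change of $\eta$ inside $\Lambda_n$ changes $\Phi$ by at most $C_Kn$.

Occupying a tip $v$ and summing over $s_v$ multiplies the weight by a constant times $1+gs_{v+e}$, where $g=\tanh K\tanh h\in(0,1)$. Let $a_\pm$ be the finite-volume magnetizations at $v+e$ with $v$ vacant. Occupying $v$ raises $\Phi$ by $\ln[(1+ga_+)/(1+ga_-)]$. It changes the magnetizations to $(a_\pm+g)/(1+ga_\pm)$, which are Lipschitz functions of $a_\pm$. Finite-volume differences dominate infinite-volume ones. So the increase of $\Phi$ is at least $c_gu_{v+e}$, whichever value of $\eta_v$ is used to evaluate $u$.

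Let $\mathbb P_t$ be the law in which tips in $\Lambda_n$ are occupied with probability $x+t/n$. Then
$$\frac d{dt}\mathbb E_t\Phi\ge\frac{c_g}n\,\mathbb E_tX_n .$$
The density $d\mathbb P_t/d\mathbb P$ has second moment at most $e^{C_xt^2}$. By Cauchy–Schwarz, $X_n/n^2\to a$ also in $\mathbb P_t$-probability, uniformly for $t\le t_0$. Integrating in $t$ and letting $n\to\infty$ gives $c_gat_0\le C_K$. Since $t_0$ is arbitrary, $a=0$. Thus $u_{v+e}=0$ almost surely at every tip.

For an occupied site $i$,
$$\langle s_i\rangle^\pm=\Big\langle\tanh\Big(K\sum_{j\sim i}\eta_js_j+h\epsilon_i\Big)\Big\rangle^\pm .$$
The function averaged is strictly increasing in each occupied neighbor. A monotone coupling of the two states shows that $u_i=0$ forces $u_j=0$ at those neighbors. Hence $u=0$ on every occupied cluster that contains $v+e$ for some tip $v$.

The infinite occupied cluster, if present, is unique. By a local modification and ergodicity, it almost surely contains such a site. On finite clusters $u=0$ trivially. The maximal and minimal states therefore coincide. ∎

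## 5. Order at Low Fields for $d\ge3$

Let $\mu_\eta$ be the Gibbs measure in $\Lambda$ for the full weight (1), with $s=+1$ outside. The numbers $m$ and $\theta$ still refer to $V=0$.

**Theorem 3.** *Assume (I) or (II). There is $c_0=c_0(d,\ell)>0$ with the following property. If $\delta>0$ and*
$$m-\theta\le\delta\le\min\{m/10,\ c_0(1+K)^{-d}\},\tag6$$
*then there is an even $L$ such that, for $\gamma\le\delta/L$ and every $\Lambda\supset B_0$,*
$$\mathbb E\,\mu_\eta\Big(\sum_{i\in B_0}\eta_is_i\Big)\ge(m-8\delta)L^d.\tag7$$
*The same $L$ works, with the same right side, for all concentrations sufficiently near $x$.*

The proof occupies this section. We take $L>r_0+1$ and $\gamma\le\delta/L$ throughout.

### Contours

We use the fact that a finite $*$-connected set with $*$-connected complement has $*$-connected inner and outer boundaries [20].

Suppose the origin does not have label $+$. Remove the infinite $*$-component of $+$ labels, and consider the $*$-component of the origin in what remains. Its inner boundary has label $0$ and is $*$-connected. Let $\Gamma$ be the $*$-component of $0$ labels containing this boundary, and put $N=|\Gamma|$. Then $\Gamma$ contains or encloses the origin, so $\Gamma\subset[-N,N]^d$.

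In each $*$-component of $\Gamma^c$, the points adjacent to $\Gamma$ share one nonzero label. Call it the sign of that component. The unbounded component has sign $+$. Let $A$ be the union of the components of sign $-$, and let $[A]$ be the union of their blocks. Since $\Gamma$ lies within one block of $\Lambda$, we have $[A]\subset\Lambda$. There are at most $e^{CN}$ pairs $(\Gamma,A)$ with a given $N$.

The *collar* consists of the blocks at distance exactly two from $\Gamma$. There are at most $5^dN$ of them. Let $\mathcal E_0$ be the event that all labels on $\Gamma$ are $0$. Let $\mathcal E\subset\mathcal E_0$ be the event that, in addition, every unfrozen collar block is typical and has the sign of its component. The configuration we started from belongs to $\mathcal E$.

### Translating the disorder

Let $\eta'$ be an independent copy of $\eta$. For any finite set $A$ of block indices, define
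$$\eta^A_i=\begin{cases}\eta_i,&i\notin[A],\\ \eta_{i-e},&i\in[A],\ i-e\in[A],\\ \eta'_i,&i\in[A],\ i-e\notin[A].\end{cases}$$
No variable is used twice, so $\eta^A$ has the law of $\eta$. Let $Z$ and $Z^0$ be the partition functions with and without $V$. Put
$$f=\ln(Z/Z^0),\qquad\Delta_A=f(\eta^A)-f(\eta).$$

**Lemma 4.** *With probability tending to 1 as $L\to\infty$, uniformly in $\Lambda$, every pair $(\Gamma,A)$ satisfies $\Delta_A\le\delta NL^{d-1}$.*

*Proof.* Changing one occupation variable changes $f$ by at most $b=2zK+1$. The fields $\eta^A$ and $\eta^{A'}$ use the same variables outside a deterministic set of at most $2L^d|A\triangle A'|$ sites. Given those variables, they have the same conditional product law. Applying McDiarmid's inequality to each gives
$$\mathbb P(\Delta_A-\Delta_{A'}>y)\le2\exp\Big[-\frac{y^2}{4b^2L^d|A\triangle A'|}\Big].\tag8$$

We now chain as in [11]. Let $A_k$ be the union of the dyadic cubes of side $2^k$ that are at least half filled by $A$, so that $A_0=A$. The set $A$ has at most $2dN$ boundary edges, each meeting $\Gamma$.

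In a box $P$ with sides at most $2^{k+1}$, the Poincaré inequality bounds $\min(|P\cap A|,|P\setminus A|)$ by $C2^k$ times the number of boundary edges in $P$. Applied to single dyadic cubes, it gives
$$|A_k\triangle A_{k+1}|\le C2^kN.$$
Applied to adjacent pairs, it shows that $A_k$ has at most $M=\lfloor CN2^{-k(d-1)}\rfloor$ boundary faces. In particular $A_k$ is empty unless $2^k\le C\sqrt N$.

To count the possible $A_k$, choose for each face a point of $\Gamma$ in one of its two cubes. Order these points along a walk of at most $2N$ steps that covers $\Gamma$, repeating points to obtain exactly $M$. Starting from the origin, the successive differences are $dM$ integers with total absolute value at most $3dN$. Each point allows $2d$ choices of face, and the faces determine $A_k$. So the number of nonempty possibilities is at most
$$(2d)^M2^{dM}\binom{3dN+dM}{dM}\le\exp\big[C(k+1)N2^{-k(d-1)}\big].\tag9$$

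Write $\Delta_A=\sum_k(\Delta_{A_k}-\Delta_{A_{k+1}})$, and allow the $k$th term the value $\delta NL^{d-1}/[2(k+1)^2]$. These allowances sum to less than $\delta NL^{d-1}$. By (8), a given pair $(A_k,A_{k+1})$ exceeds its allowance with probability at most
$$2\exp\big[-c\,\delta^2b^{-2}L^{d-2}N2^{-k}(k+1)^{-4}\big].$$
Since $d\ge3$, this exponent dominates the one in (9) for all $k$ once $L$ is large. The total failure probability is at most $\sum_NC\ln(2N)\exp(-c_{\delta,K}LN^{1/3})$, which tends to zero. ∎

### Comparison with the ordered state

**Lemma 5.** *Consider at most $5^dN$ disjoint typical blocks in $\Lambda$, or translates as in Lemma 3, each assigned a sign $\chi$. Let $\mu$ be the Gibbs measure, with or without $V$. Let $\mathcal F$ be an event on which each block has its assigned sign, and suppose $\mu(\mathcal F)\ge e^{-NL^{d-1}}$.*

*Then $s\sim\mu(\cdot|\mathcal F)$ and $y\sim\pi$ can be coupled so that the mean number of occupied sites of these blocks with $\chi s_i\ne y_i$ is at most*
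$$4\cdot5^d\delta NL^d+C_RNL^{d-1/2}.$$

*Proof.* Condition on all spins except those in the interiors of the small cubes of these blocks. The zero-field conditional law is a product over cubes. Relative to it, the conditional law of $s$ has mean relative entropy at most
$$\ln\frac1{\mu(\mathcal F)}+2\gamma\,5^dNL^d\le CNL^{d-1}.$$

Marton's inequality [24] states that a law with relative entropy $I$ with respect to a product of $n$ factors can be coupled to that product with mean Hamming distance at most $\sqrt{nI/2}$. Let $s'$ be $s$ with the cube interiors resampled from the zero-field law. We may then arrange that $s$ and $s'$ differ at no more than $C_RNL^{d-1/2}$ sites on average.

By monotonicity in the surface spins, we can couple $s'$ with $y\sim\pi$ so that $\chi s'\le y$. The number of occupied sites where these two differ is $\frac12\sum\eta_i(y_i-\chi s_i')$. In each block, the mean of $\sum\eta_iy_i$ is at most $(m+\delta)L^d$, while $\sum\eta_i\chi s_i\ge(m-7\delta)L^d$. Adding the discrepancies between $s$ and $s'$ gives the bound. ∎

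### Exchanging a wall between two magnets

**Lemma 6.** *For every $\eta$, $\eta'$ and every pair $(\Gamma,A)$,*
$$\mu_\eta(\mathcal E)\le e^{-NL^{d-1}}+\exp\big[\Delta_A+C(1+K)\delta NL^{d-1}\big]\,\mu_\eta^0(\mathcal E_0).$$

*Proof.* We may assume $\mu_\eta(\mathcal E)\ge e^{-NL^{d-1}}$. In particular, the unfrozen collar blocks are typical.

*The symmetry.* Let $\rho(i)$ be the distance from site $i$ to the blocks of $\Gamma$. The collar is $\{L<\rho\le2L\}$, and $\mathcal E_0$ depends only on spins with $\rho\le L$. On $\{\rho>L\}$ put
$$(\tau i,\chi_i)=\begin{cases}(i+e,-1),&i\in[A],\\(i,+1),&i\notin[A].\end{cases}$$
All sites within distance $L$ of such an $i$ belong to the same component of $\Gamma^c$. Hence $\tau$ is injective and preserves displacements of length at most $\max(r_0,1)$, in both directions. It fixes frozen sites and keeps the others in $\Lambda$. Also
$$\eta^A_{\tau i}=\eta_i,\qquad\epsilon_{\tau i}\chi_i=\epsilon_i.$$
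Placing the spin $\chi_is_i$ at $\tau i$ therefore preserves every term of (1) supported in $\{\rho>L\}$.

*The two magnets.* Let $s\sim\mu_\eta(\cdot|\mathcal E)$. Let $\tilde s\sim\mu^0_{\eta^A}(\cdot|\tilde{\mathcal E})$, where $\tilde{\mathcal E}$ is the event that the $\tau$-images of all unfrozen collar blocks are positive. Lemma 3(i) and the FKG inequality give
$$\mu^0_{\eta^A}(\tilde{\mathcal E})\ge5^{-5^dN}.\tag{10}$$

Put $\bar s_i=\chi_i\tilde s_{\tau i}$. Apply Lemma 5 to $s$ and to $\tilde s$, and join the two couplings through $y$. For large $L$, the configurations $s$ and $\bar s$ differ on average at no more than $9\cdot5^d\delta NL^d$ occupied collar sites. Hence for some $t\in\{L+1,\dots,2L\}$, the layer $\Sigma=\{\rho=t\}$ satisfies
$$E\,\#\{j\in\Sigma:\eta_j=1,\ s_j\ne\bar s_j\}\le9\cdot5^d\delta NL^{d-1}.\tag{11}$$
Keep this joint law of $(s_\Sigma,\bar s_\Sigma)$. Given it, sample $s$ from its conditional law given $s_\Sigma$. Independently, sample $\tilde s$ from its conditional law given $\bar s_\Sigma$.

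*The exchange.* Let $U=\{\rho\le t\}$, $O=U^c$, $O'=\tau O$ and $U'=(O')^c$. Then $|U'|=|U|\le5^dNL^d$ and $\tau\Sigma\subset U'$. Define two new configurations:

- $s^{(1)}$, in the environment $\eta$, equals $s$ on $U$ and $\bar s$ on $O$.
- $s^{(2)}$, in the environment $\eta^A$, equals $\tilde s$ on $U'$, and $s^{(2)}_{\tau i}=\chi_is_i$ for $i\in O$.

Both obey the boundary condition, and $s^{(1)}\in\mathcal E_0$.

*Entropy.* Write $S$ for Shannon entropy. Conditioning reduces entropy, and $\tilde s$ is independent of $s$ given $\bar s_\Sigma$. Therefore
$$S(s^{(1)})\ge S(s_U)+S(\tilde s_{O'}|\bar s_\Sigma)\ge S(s_U)+S(\tilde s_{O'}|\tilde s_{U'}).$$
In the same way, $S(s^{(2)})\ge S(\tilde s_{U'})+S(s_O|s_U)$. Adding gives
$$S(s^{(1)})+S(s^{(2)})\ge S(s)+S(\tilde s).\tag{12}$$

*Energy.* Let $W^0=W-V$. In the sum of the two zero-field energies, the exchange only rearranges the bonds inside $U,O,U',O'$. A bond from $j\in\Sigma$ to $i\in O$, together with its image, changes that sum by
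$$-K\eta_i\eta_j(s_i-\bar s_i)(s_j-\bar s_j)\ge-4K\eta_j\mathbf 1_{s_j\ne\bar s_j}.$$
The terms of $V_\eta(s)$ inside $O$ equal those of $V_{\eta^A}(s^{(2)})$ inside $O'$. The remaining terms total at most $2\gamma|U|$ in absolute value. With (11),
$$E\big[W^0_\eta(s^{(1)})+W_{\eta^A}(s^{(2)})\big]\ge E\big[W_\eta(s)+W^0_{\eta^A}(\tilde s)\big]-C(1+K)\delta NL^{d-1}.\tag{13}$$

*Free energy.* For any law supported on an event, entropy plus mean $W$ is at most the logarithm of the partition function restricted to that event. Equality holds for the conditioned Gibbs measure. Thus (12) and (13) give
$$Z(\eta;\mathcal E)\,Z^0(\eta^A;\tilde{\mathcal E})\le e^{C(1+K)\delta NL^{d-1}}\,Z^0(\eta;\mathcal E_0)\,Z(\eta^A).$$
Divide by $Z(\eta)Z^0(\eta^A)$ and use (10). For large $L$, the factor $5^{5^dN}$ is absorbed in the exponential. ∎

### Proof of Theorem 3

Choose $c_0$ so small that (6) implies
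$$[1+C(1+K)]\,\delta\le\frac{\kappa}{4\cdot3^d}.$$
This is possible because $\kappa/\delta=c_1\delta^{-1/d}$. By Lemmas 3(ii), 4 and 6, the averaged probability that the origin does not have label $+$ is at most
$$o(1)+\sum_{N\ge1}e^{CN}\Big(e^{-NL^{d-1}}+e^{-\kappa NL^{d-1}/(4\cdot3^d)}\Big).$$
This tends to zero as $L\to\infty$, uniformly in $\Lambda$. Label $+$ makes $B_0$ positive, so (7) follows.

The concentration entered only through three strict inequalities: (I) or (II), the density of the events $A_i$, and the mean of $\eta_iw_i$. Each involves a finite-volume average and so persists for nearby concentrations. ∎

## 6. The Phase Boundary and the Vacancy Threshold

**Proof of Theorem 1.** Take $k_n$ to represent a small change of $K$ and let $\Lambda\uparrow\mathbb Z^d$. Since $L$ is even, (7) gives $M_s\ge m-8\delta\ge m/5$ in a neighborhood of $(x,T,0)$.

For (a), equation (2) gives $\theta=m$ at a continuity point. Also $m>0$, by comparison with percolation at $p=\tanh K$. So $\delta$ may be taken arbitrarily small, which gives lower semicontinuity. Upper semicontinuity holds because $M_s$ is a decreasing limit of continuous finite-volume averages.

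For (b), one pair $(p,\ell)$ satisfies (I) for all $T\le T_1$, and $m$ is bounded away from zero there. By (2), the gaps $m-\theta$ at distinct values of $K$ sum to at most 1. Hence (6) can be met at all but finitely many $K$ in any bounded interval.

For large $K$, comparison with percolation at $p=1$ and at $p=\tanh K$ gives
$$m-\theta\le z|\Lambda_r|(1-\tanh K)+P_{x,\tanh K}(0\leftrightarrow\partial\Lambda_r,\ 0\not\leftrightarrow\infty).$$
By (3) and continuity, (4) holds at one fixed scale for all $p$ near 1. A finite cluster reaching distance $r$ cannot attach to the infinite component of good cells. It therefore forces a $*$-connected bad set of at least $c_xr$ cells containing or enclosing the origin. The last probability is thus at most $C_xe^{-c_xr}$. Taking $r=\lceil K\rceil$ makes $m-\theta$ exponentially small in $K$, so (6) can be met for all large $K$.

For (c), Theorem 3 allows arbitrary small $k_n$. Spin reversal gives the opposite bound for the $-$ boundary condition. The two finite-volume averages stay apart as $\Lambda$ grows, so nonuniqueness has positive probability. By translation invariance, it has probability one. ∎

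**The phase boundary.** Define $T_c(x,H)=\sup\{T:M_s(x,T,H)>0\}$. The Ding–Song–Sun inequality [25] states that in a ferromagnet the difference between $+$ and $-$ boundary conditions is largest in zero field. It gives $T_c(x,H)\le T_N(x)$. With Theorem 1,
$$T_*(x)\le\liminf_{H\to0}T_c(x,H)\le T_N(x).$$
Zero-field order requires $1-e^{-2K}\ge p_c(x)$. Hence
$$\frac{T_*(x)}{T_N(x)}\ge\left[1+\frac{\ln(1+p_c(x))}{|\ln(1-p_c(x))|}\right]^{-1}>\frac12 ,$$
and the ratio tends to 1 as $x\downarrow x_p$.

The proof of Theorem 1(a) also applies wherever (II) holds. On hypercubic lattices, (II) holds at $x=1$ for every $T<T_N(1)$ [12,26], and it is an open condition in $x$ and $T$. The lower bound on the phase boundary is therefore asymptotically sharp as $x\to1$ as well.

**The vacancy threshold.** On the body-centered lattice $x_e>x_p$, so Theorem 1 applies at $x=x_e$. For all sufficiently low $T$, a full neighborhood of $(x_e,T,0)$ is ordered. At the continuity points in part (a), the staggered magnetization is continuous across $x_e$ as $H\to0$.

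An infinite vacancy cluster is not a separating surface. While the magnetic sites percolate, a wall across a block of side $L$ still costs of order $L^{d-1}$, by Lemma 3. The disorder contributes only of order $L^{d/2}$ per block, by (8). The Imry–Ma comparison thus holds on both sides of $x_e$.

## 7. Present Status and Open Questions

The Imry–Ma distinction between $d=2$ and $d=3$ is established here for the dilute antiferromagnet itself. For $d=3$ it holds at every concentration above $x_p$. The ordered phase also tolerates sufficiently weak frustrating exchange, of the kind present in $\mathrm{Fe}_x\mathrm{Zn}_{1-x}\mathrm F_2$.

The interval $T_*(x)\le T<T_N(x)$ remains open for general $x$. Apart from possible jumps of the zero-field magnetization, Theorem 3 reduces it to the zero-field criterion (II). That criterion is the site-diluted analog of the coarse graining obtained in [13] under a slab-percolation hypothesis.

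The admissible field is not estimated numerically and is not shown to be uniform as $T\to0$. No statement is made about critical exponents or dynamics. In particular, the results do not explain the hysteresis seen below $x_e$. They show that, at sufficiently low fields and in the temperature range covered, it cannot be attributed to a loss of equilibrium Néel order.
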